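\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rp}{\mathrm{Re}}

\begin{document}

\title{\bf Positive Energy on a Little Warped Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the vacuum of a ``Little Warped Space'' minimizes the energy of the full nonlinear theory. The space is stabilized by a Goldberger-Wise scalar with arbitrary backreaction, and its branes carry Einstein-Hilbert terms whose coefficients may depend on a Higgs field. For brane potentials bounded below by the superpotential, and matter obeying the dominant energy condition, we prove that $E\ge|P|$ for all spin initial data that satisfy one pointwise bound on the extrinsic curvature of the branes. No expansion in the amplitude is made, and the bound remains non-trivial for an arbitrarily large UV term. The vacuum satisfies it when a single IR parameter $\hat v_L$ does not exceed unity. For $\hat v_L<1$ the vacuum is a strict minimum of the energy, while for $\hat v_L>1$ we construct data of negative energy arbitrarily close to it. The linearized limits on IR brane curvature and on Higgs-radion mixing are therefore exact nonlinear thresholds. We also show that the energy is unbounded below if the extrinsic curvature is left unrestricted.
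\end{abstract}

\section{Introduction}

A warped extra dimension converts modest ratios of input parameters into large ratios of physical scales~\cite{RS}. The highest of these scales need not be the Planck mass. The Little Randall-Sundrum model~\cite{LRS} and the Mini-Seesaw~\cite{Mini}, for example, place the ultraviolet (UV) brane at a scale $M_*\ll M_{Pl}$. George and McDonald~\cite{GM} showed that such a Little Warped Space (LWS) retains 4D Einstein gravity if the UV brane carries a large Einstein-Hilbert, or DGP~\cite{DGP}, term, and that the Goldberger-Wise mechanism~\cite{GW} still fixes its length. The dimensionless coefficient $v_0$ of this term may be arbitrarily large. Its infrared (IR) counterpart must obey $v_L<1$, or the radion is a ghost.

These conclusions rest on linearized fluctuations, as do the related studies of which we are aware. Ghosts and tachyons in the unstabilized model were examined in Ref.~\cite{SV}. Yamashita and Tanaka~\cite{YT} treated the stabilized model and identified the critical brane curvature on a general background. A non-minimally coupled Higgs gives a further ghost constraint~\cite{GRW,CGK}, which was combined with the brane curvature terms in Ref.~\cite{DGM}.

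A healthy linear spectrum does not establish that the vacuum is the state of least energy, and with a DGP term there is reason for doubt. The Einstein tensor of the brane enters the junction conditions as a source of indefinite sign. In a flat bulk it supports solutions of negative energy~\cite{LPR}, and on the self-accelerating branch the energy has no lower bound~\cite{GKMP}. The usual way to control such effects is Witten's spinor argument~\cite{Witten,Nester}, extended to scalar potentials in Refs.~\cite{Boucher,Townsend}. It has been applied to domain walls~\cite{FNSS}, to two-brane spacetimes with a negative tension~\cite{LSS}, and to hyperbolic manifolds with horospherical boundary~\cite{AdL}. In all these works the boundary has no curvature term, and the proofs use an energy condition that this term destroys.

In this work we obtain a nonlinear positive energy theorem for the stabilized LWS, together with a converse. We add the Witten identity of each brane to that of the bulk, and impose a first-order boundary condition that relates the two chiralities of the spinor.\footnote{Prescribing one chiral half of a boundary spinor, in order to compare the mean curvature with the boundary Dirac operator, is an idea of Hijazi, Montiel and Raulot~\cite{HM,HMR}. We also use the twistor splitting and the conformal rescaling familiar from Dirac eigenvalue estimates~\cite{Friedrich,Hijazi}.} Positivity then follows from a single inequality on the extrinsic curvature of the branes. Evaluated in the vacuum, this inequality reproduces both $v_L\le1$ and the Higgs-radion mixing bound. When the vacuum violates it, we show that nearby data of negative energy exist.

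The paper is arranged as follows. Sec.~\ref{sec:setup} defines the model and its energy. We derive the spinor identity in Sec.~\ref{sec:identity} and deduce positivity in Sec.~\ref{sec:positive}. Negative-energy data are constructed in Sec.~\ref{sec:negative}. Applications appear in Sec.~\ref{sec:applications}, the dual 4D picture is considered in Sec.~\ref{sec:cft}, and we conclude in Sec.~\ref{sec:conc}. Two Appendices prove the existence of the spinor and treat the case of zero energy.

\section{Energy in a Little Warped Space\label{sec:setup}}

We use the interval approach, with signature $(-++++)$ and units $4M_*^3=1$. The action is
\begin{align}
\mathcal S={}&\int d^5x\sqrt{-G}\left\{\tfrac12\mathcal R-\tfrac12(\partial\Phi)^2-V(\Phi)\right\}+\mathcal S_{\rm matter}\nonumber\\
&+\sum_i\int d^4x\sqrt{-g}\left\{\tfrac12f_i(h)R+\Theta-\tfrac12(\partial h)^2-\tfrac14t_i(\partial\Phi)^2-U_i(\Phi,h)\right\}.\label{action}
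\end{align}
Here $i=0,L$ labels the UV and IR branes, $N$ is the outward unit normal, and $\Theta$ is the trace of $\Theta_{\mu\nu}=\nabla_\mu N_\nu$. The $h^I$ are brane scalars, such as the components of a Higgs field, and $t_i\ge0$. The model of Ref.~\cite{GM} has no $h^I$ and constant $f_i=v_i/2k$, where $k$ is the $AdS_5$ curvature. We set $\sigma_0=+1$ and $\sigma_L=-1$, and often drop the label $i$.

The potentials are assumed to satisfy
\be
V=\tfrac12W_{,\Phi}^2-\tfrac23W^2,\qquad U_i(\Phi,h)\ge\sigma_iW(\Phi),\label{potentials}
\ee
for a smooth superpotential $W$. The vacuum is~\cite{DFGK}
\be
ds^2=a^2(y)\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad \phi'=W_{,\Phi}(\phi),\qquad -\frac{a'}{a}=w\equiv\frac{W(\phi)}{3},
\ee
with $\Phi=\phi(y)$, $y\in[0,L]$ and $a(0)=1$. The brane scalars take constant values $h_i$, and $U_i=\sigma_iW$ at $(\phi(y_i),h_i)$. Note that $w'=\phi'^2/3$. We take the UV tension to be non-negative, $w_0\ge0$, and make no assumption about the size of the backreaction. We require $f_0>0$, and either $f_L>0$ or $f_L\equiv0$, both in the vacuum and on the data considered below. The reduced 4D Planck mass is given by
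\be
M_4^2=\int_0^La^2dy+\sum_if_ia_i^2 .
\ee
The results will involve the combinations
\be
\ell_i(h)=f_i+\tfrac32|\nabla_hf_i|^2,\qquad \hat v_i=2w_i\,\ell_i(h_i).\label{vhat}
\ee
For $w=k$ and constant $f_i$ one has $\hat v_i=v_i$.

Initial data are given on a connected spin four-manifold $\Sigma$ with boundary $S$. They consist of a metric, a second fundamental form $K_{bc}=\nabla_bn_c$, and the scalars together with their derivatives along the future unit normal $n$, denoted by dots. All are smooth. The slice meets the branes orthogonally, which can always be arranged by deforming it near $S$. Each component of $S$ is a brane of UV or IR type, and we allow finitely many closed components in addition to the two that reach infinity. Indices $b,c$ refer to an orthonormal frame on $\Sigma$, indices $j,l$ to directions along $S$, and $0$ to $n$. The bulk constraints are
\begin{align}
\tfrac12\left(R_\Sigma+K^2-K_{bc}K_{bc}\right)&=\tfrac12\big(\dot\Phi^2+|D\Phi|^2\big)+V+\rho,\nonumber\\
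D_b\left(K_{bc}-K\delta_{bc}\right)&=\dot\Phi\,\partial_c\Phi+J_c .\label{bulkcon}
\end{align}

The junction condition that follows from (\ref{action}) is
\be
fG_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)f+\Theta_{\mu\nu}-\Theta g_{\mu\nu}=\tau_{\mu\nu}[h]+T_{\mu\nu}-Ug_{\mu\nu},\label{junction}
\ee
where $\tau_{\mu\nu}[h]=\partial_\mu h\,\partial_\nu h-\frac12g_{\mu\nu}(\partial h)^2$, and $T_{\mu\nu}$ contains the brane matter and the $t_i$ term. Let $\tilde G_{\mu\nu}$ be the Einstein tensor of the metric $fg_{\mu\nu}$. The terms containing $f$ on the left of (\ref{junction}) equal $f\tilde G_{\mu\nu}-\frac{3}{2f}\tau_{\mu\nu}[f]$. Writing $\tau=\tau[h]+\frac3{2f}\tau[f]$, the brane constraints are therefore
\be
f\tilde G_{00}+H=\tau_{00}+\rho_S+U,\qquad f\tilde G_{0j}-K_{jN}=\tau_{0j}+J_{Sj},\label{branecon}
\ee
where $H=\Theta_{jj}$ is the mean curvature of $S$ in $\Sigma$, $\rho_S=T_{00}$ and $J_{Sj}=T_{0j}$. For $f\equiv0$ the terms containing $f$ are omitted. By initial data we mean solutions of (\ref{bulkcon}) and (\ref{branecon}) that obey the dominant energy conditions $\rho\ge|J|$ and $\rho_S\ge|J_S|$. No further compatibility conditions are imposed at $S$.

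Outside a compact set, $\Sigma$ is $\{|x|>R\}\times[0,L]$ with $x\in\mathbb R^3$, and
\be
g=dy^2+a^2q_{jl}(x)dx^jdx^l+\dots,\quad K=a\,p_{jl}(x)dx^jdx^l+\dots,\quad\Phi=\phi+\dots,\quad h=h_i+\dots\label{falloff}
\ee
The omitted terms, their first derivatives, $\dot\Phi$ and $\dot h$ are $o(|x|^{-2})$. The pair $(q,p)$ is asymptotically flat: $q-\delta=O(|x|^{-\kappa})$ and $\partial q,\,p=O(|x|^{-1-\kappa})$, with $\frac12<\kappa\le1$. Thus only the massless graviton has a long-range field, as is appropriate when the radion is massive. The energy and momentum are the ADM charges seen by a distant 4D observer,
\be
E=\frac{M_4^2}{2}\oint_\infty(\partial_lq_{jl}-\partial_jq_{ll})\,dS^j,\qquad P_l=M_4^2\oint_\infty(p_{jl}-p_{mm}\delta_{jl})\,dS^j,\label{ADM}
\ee
and we assume that these limits exist.

\section{Spinors and Brane Curvature\label{sec:identity}}

We use four-component spinors with the positive inner product $\langle\eps,\eps\rangle=\eps^\dagger\eps$. The matrices $\gamma_b$ are Hermitian, with $\gamma_b\gamma_c=\delta_{bc}+\gamma_{bc}$. The matrix $\beta=\gamma^0$ is anti-Hermitian, squares to $-1$ and anticommutes with the $\gamma_b$, so $\alpha_b=\gamma_b\beta$ is Hermitian. For a scalar $s$ we write $\gamma(\partial s)=\beta\dot s+\gamma_b\partial_bs$, and one has
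\be
|\gamma(\partial s)\eps|^2=2\,\langle\eps,(\tau_{00}[s]+\tau_{0b}[s]\alpha_b)\eps\rangle.\label{square}
\ee

The bulk part of the calculation is standard~\cite{Boucher,Townsend,FNSS}, and we include it to fix the signs. Define
\be
\hat\nabla_b=D_b+\mathsf A_b,\qquad \mathsf A_b=\tfrac12K_{bc}\alpha_c+\tfrac16W\gamma_b,\qquad \cD=\gamma_b\hat\nabla_b=\gamma_bD_b+\tfrac12K\beta+\tfrac23W,
\ee
and $Y_b=-\rp\langle\eps,\gamma_{bc}\hat\nabla_c\eps\rangle$. The matrix $\mathsf B_b=\gamma_{bc}\mathsf A_c=\frac12W\gamma_b+\frac12(K\delta_{bc}-K_{bc})\alpha_c$ is Hermitian, so the terms linear in $\hat\nabla\eps$ cancel in the divergence of $Y$. With $\gamma_{bc}D_bD_c=-R_\Sigma/4$ this gives
\be
D_bY_b=|\hat\nabla\eps|^2-|\cD\eps|^2+\langle\eps,(\tfrac14R_\Sigma-D_b\mathsf B_b+\mathsf B_b\mathsf A_b)\eps\rangle,\label{lich}
\ee
where $\mathsf B_b\mathsf A_b=\frac13W^2+\frac14(K^2-K_{bc}K_{bc})$. Inserting (\ref{potentials}) and (\ref{bulkcon}), and defining $\Lambda=\gamma(\partial\Phi)-W_{,\Phi}$, one finds
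\be
D_bY_b=|\hat\nabla\eps|^2-|\cD\eps|^2+\tfrac14|\Lambda\eps|^2+\tfrac12\langle\eps,(\rho+J_b\alpha_b)\eps\rangle.\label{bulkid}
\ee

Next consider the flux of $Y$ through a brane. Let $\Gamma=-\sigma\gamma_N$ and write $\eps=\eps_++\eps_-$ with $\Gamma\eps_\pm=\pm\eps_\pm$. In the vacuum $\Gamma=\gamma_y$, and $\hat\nabla\eps=0$ is solved by $\eps=a^{1/2}\eps_0$ for any constant $\eps_0$ with $\Gamma\eps_0=\eps_0$. The 4D spin connection along $S$ is $\nabla^S_j=D^S_j+\frac12K_{jl}\alpha_l$. It commutes with $\Gamma$, and
\be
\hat\nabla_j=\nabla^S_j+\tfrac12\Theta_{jl}\gamma_l\gamma_N+\tfrac12K_{jN}\gamma_N\beta+\tfrac16W\gamma_j .
\ee
The operator $\cD_S=\gamma_j\nabla^S_j$ is anti-self-adjoint and reverses chirality. Substituting into $Y_N=-\rp\langle\eps,\gamma_N\gamma_j\hat\nabla_j\eps\rangle$ and integrating by parts, for $\eps_-$ of compact support on $S$, we obtain
\be
-\int_SY_N=\int_S\left\{2\sigma\,\rp\langle\eps_-,\cD_S\eps_+\rangle+\tfrac12\langle\eps,(H-K_{jN}\alpha_j-\sigma W\Gamma)\eps\rangle\right\}.\label{flux}
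\ee
If $f\equiv0$ one imposes $\eps_-=0$, and (\ref{branecon}) shows that this expression is non-negative. For $f>0$ the same substitution leaves the indefinite term $-f\tilde G_{00}$.

To cancel it we apply the three-dimensional version of (\ref{lich}), with $W=0$, to the metric $fg_{\mu\nu}$ and the spinor $f^{1/4}\eps_+$. In terms of the original metric the rescaled connection is $\nabla'_j=\nabla^S_j+\gamma_j\gamma(\partial f)/4f$. With $Y^S_j=-\rp\langle\eps_+,\gamma_{jl}\nabla'_l\eps_+\rangle$ the identity reads
\be
D^S_j(fY^S_j)=f\left(|\nabla'\eps_+|^2-|\gamma_j\nabla'_j\eps_+|^2\right)+\tfrac12f\langle\eps_+,(\tilde G_{00}+\tilde G_{0j}\alpha_j)\eps_+\rangle.\label{braneid}
\ee
Introduce the operators
\be
\Pi_j=\nabla^S_j-\tfrac13\gamma_j\cD_S,\qquad \cA=\tfrac23f\,\cD_S+\tfrac12\gamma(\partial f).
\ee
Then $\nabla'_j=\Pi_j+\gamma_j\cA/2f$ and $\gamma_j\Pi_j=0$, so the first term on the right of (\ref{braneid}) is $f|\Pi\eps_+|^2-\frac3{2f}|\cA\eps_+|^2$.

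In the sum of (\ref{flux}) and (\ref{braneid}) the curvatures acting on $\eps_+$ occur in exactly the combinations (\ref{branecon}). By (\ref{square}), the resulting $\tau$ terms equal $\frac14\sum_I|\lambda^I|^2+\frac3{8f}|\lambda_f|^2$, where
\be
\lambda^I=\gamma(\partial h^I)\eps_+,\qquad\lambda_f=\gamma(\partial f)\eps_+=\sum_If_{,I}\lambda^I .
\ee
The remaining derivative terms form a difference of squares:
\be
2\sigma\rp\langle\eps_-,\cD_S\eps_+\rangle-\frac{3}{2f}|\cA\eps_+|^2+\frac{3}{8f}|\lambda_f|^2=\frac3{2f}\left(|\eps_--\tfrac\sigma2\lambda_f|^2-|\eps_--\sigma\cA\eps_+|^2\right).
\ee
We collect the negative squares by defining
\be
T\eps=(\cD\eps,\ \eps_--\sigma\cA\eps_+),\qquad\|T\eps\|^2=\int_\Sigma|\cD\eps|^2+\int_S\frac3{2f}|\eps_--\sigma\cA\eps_+|^2 .\label{T}
\ee
The divergence theorem then gives
\be
\oint_\infty Y+\sum_i\oint_\infty f_iY^S+\|T\eps\|^2=Q[\eps],\label{master}
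\ee
where
\begin{align}
Q[\eps]={}&\int_\Sigma\left\{|\hat\nabla\eps|^2+\tfrac14|\Lambda\eps|^2+\tfrac12\langle\eps,(\rho+J_b\alpha_b)\eps\rangle\right\}\nonumber\\
&+\int_S\left\{f|\Pi\eps_+|^2+\tfrac12\langle\eps_+,(U-\sigma W+\rho_S+J_{Sj}\alpha_j)\eps_+\rangle+\mathcal Q\right\},\label{Q}\\
\mathcal Q={}&\frac3{2f}|\eps_--\tfrac\sigma2\lambda_f|^2+\tfrac14\sum_I|\lambda^I|^2+\tfrac12\langle\eps_-,(H+\sigma W-K_{jN}\alpha_j)\eps_-\rangle .
\end{align}
On a brane with $f\equiv0$ we restrict all spinors to have $\eps_-=0$, and omit the terms containing $1/f$.

\section{Positivity on the Normal Branch\label{sec:positive}}

Every term in (\ref{Q}) other than $\mathcal Q$ is non-negative. To bound $\mathcal Q$, write $\eps_-=(\eps_--\frac\sigma2\lambda_f)+\frac\sigma2\sum_If_{,I}\lambda^I$. The Cauchy-Schwarz inequality gives
\be
|\eps_-|^2\le\left(\tfrac23f+|\nabla_hf|^2\right)\Big(\frac3{2f}|\eps_--\tfrac\sigma2\lambda_f|^2+\tfrac14\sum_I|\lambda^I|^2\Big),
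\ee
and the first factor is $2\ell/3$. The matrix $K_{jN}\alpha_j$ has eigenvalues $\pm|K_{jN}|$, where $|K_{jN}|$ is the length of the vector $K_{jN}$. Hence
\be
\mathcal Q\ge\tfrac12\,\cC\,|\eps_-|^2,\qquad \cC\equiv H+\sigma W(\Phi)+\frac{3}{\ell(h)}-|K_{jN}| .\label{C}
\ee
We say that the data lie on the \emph{normal branch} if $\cC\ge0$ at every point of $S$ with $f>0$. The name is explained in Sec.~\ref{sec:bubble}, where we find that self-accelerating branes saturate the inequality. On the normal branch $Q\ge0$.

It remains to evaluate the flux at infinity. Choose an orthonormal frame in the asymptotic region with $e_4=\nabla y/|\nabla y|$, and with the $e_j$ obtained by orthonormalizing the $\partial_j$. Extend $\Gamma$ into this region as $\gamma_4$. Let $\eps_\infty=a^{1/2}\eps_0$, with $\eps_0$ constant and $\Gamma\eps_0=\eps_0$, and cut it off smoothly in the interior. Its negative-chirality part vanishes on $S$. By (\ref{falloff}),
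\be
\hat\nabla_4\eps_\infty=o(|x|^{-2}),\qquad\hat\nabla_j\eps_\infty=a^{-1/2}\,\nabla^{(q,p)}_j\eps_0+o(|x|^{-2}),
\ee
where $\nabla^{(q,p)}$ is the spin connection of the 4D data $(q,p)$. In particular $\|T\eps_\infty\|<\infty$. The bulk flux is $\int a^2dy$ times the Witten flux of $(q,p)$, and each brane contributes $f_ia_i^2$ times the same quantity. That flux is $\langle\eps_0,(E+P_l\alpha_l)\eps_0\rangle/2M_4^2$~\cite{Witten,PT}, and the three weights add up to $M_4^2$. For any smooth $\chi$ of compact support, (\ref{master}) therefore becomes
\be
\tfrac12\langle\eps_0,(E+P_l\alpha_l)\eps_0\rangle=Q[\eps_\infty+\chi]-\|T(\eps_\infty+\chi)\|^2 .\label{energyid}
\ee

In Appendix~\ref{app:exist} we prove that, on the normal branch, there is a sequence $\chi_n$ with $\|T(\eps_\infty+\chi_n)\|\to0$. Its limit solves the Witten equation $\cD\eps=0$ with the boundary condition
\be
\eps_-=\sigma\left[\tfrac23f\,\cD_S+\tfrac12\gamma(\partial f)\right]\eps_+ .
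\ee
Thus the left side of (\ref{energyid}) is non-negative for every $\eps_0$. Since $P_l\alpha_l$ has eigenvalues $\pm|P|$ on the space $\Gamma=1$, we reach our main result: \emph{all initial data on the normal branch satisfy}
\be
E\ge|P| .\label{main}
\ee
Appendix~\ref{app:rigid} shows, in addition, that \emph{if $\cC>0$ everywhere and $E=0$, the data are those of a slice through the vacuum.} Neither statement restricts the amplitude of the fields, the intrinsic curvature of the branes, or the topology of the spin manifold $\Sigma$.

On the static slice of the vacuum one has $H=\sigma W$ and $K_{jN}=0$, so
\be
\cC_0=\frac{3}{\ell_0}(1+\hat v_0),\qquad\cC_L=\frac{3}{\ell_L}(1-\hat v_L).\label{Cvac}
\ee
The first quantity is positive for any size of the UV term. The second is positive exactly when $\hat v_L<1$. Now $\cC$ depends only on the metric, its first derivatives, $K$, $\Phi$ and $h$. For $\hat v_L<1$, all data that are uniformly close to the vacuum in these variables have $\cC>0$, and the vacuum is a strict minimum of the energy. The minimum is in fact global within the region $\cC>0$.

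\section{The Little Radion and Negative Energy\label{sec:negative}}

We now show that the threshold $\hat v_L=1$ belongs to the theory and is not an artifact of the proof. In this section $f_0,f_L>0$ and $\hat v_L\ne1$. We use time-symmetric data, $K_{bc}=\dot\Phi=\dot h=0$, and set $t_i=0$ until further notice. The constraints then define the densities
\be
\rho=\tfrac12R_\Sigma-\tfrac12|D\Phi|^2-V,\qquad\rho_S=\tfrac12fR_S-\Delta_Sf+H-\tfrac12|Dh|^2-U,
\ee
and are solved exactly, with dust as the matter, whenever these are non-negative.

Take $\Phi=\phi+\varphi$ and $h=h_i+\delta h_i$, place the branes at $y=y_i+\zeta_i(x)$, and let
\be
g=B^2dy^2+A^2dx^2,\qquad A=a\,e^{F}\Omega^2,\qquad B=e^{-2F},\qquad\Omega=1+\omega(x),
\ee
where $F$ and $\varphi$ depend on $x$ and $y$. The vacuum is continued slightly beyond $[0,L]$ where necessary. With $\partial$ and $\Delta$ the flat derivatives in $x$, $\partial_n=B^{-1}\partial_y$ and $H_y=3\partial_n\ln A$, one has exactly
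\begin{align}
A^4B\rho={}&-\Delta(A^2B)+3\,\partial A\cdot\partial(AB)-\tfrac12A^2B|\partial\Phi|^2\nonumber\\
&-A^4B\left[\partial_nH_y+\tfrac23H_y^2+\tfrac12(\partial_n\Phi)^2+V\right],\label{rhoexact}\\
H={}&-\frac{\sigma}{A^3B}\left[\partial_y\Big(\frac{A^3}{\Upsilon}\Big)-\partial_j\Big(\frac{AB^2\partial_j\zeta}{\Upsilon}\Big)\right],\qquad\Upsilon^2=1+\frac{B^2}{A^2}|\partial\zeta|^2 .\label{Hexact}
\end{align}
The area element of a brane is $A^3\Upsilon\,d^3x$. Defining $X=3(F'-2wF)+\phi'\varphi$ and $\Psi_i=F(y_i)-w_i\zeta_i$, the linearized densities are
\begin{align}
\rho^{(1)}&=-a^{-4}(a^4X)'-4a^{-2}\Delta\omega,\nonumber\\
\rho^{(1)}_i&=-\sigma_iX(y_i)+a_i^{-2}\Delta\left(\sigma_i\zeta_i-2f_i\Psi_i-\nabla_hf_i\cdot\delta h_i-4f_i\,\omega\right).\label{linear}
\end{align}
We always fix the brane variables in terms of $F$ by\footnote{For constant $f_i$ this displacement corresponds to the boundary condition on the perturbation $P_3$ in Ref.~\cite{GM}.}
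\be
\Psi_i=\frac{F(y_i)}{1+\sigma_i\hat v_i},\qquad\zeta_i=2\sigma_i\ell_i\Psi_i,\qquad\delta h_i=3\Psi_i\nabla_hf_i .\label{bend}
\ee
The first three terms in the last bracket of (\ref{linear}) then cancel.

These equations allow us to prescribe the linearized densities. Let $\mu(x,y)$ and $\mu_i(x)$ be smooth and vanish for $x$ outside a compact set $\mathcal K$. Let $\theta(x)\ge0$ be smooth, of compact support, and positive on $\mathcal K$. Put $I(x)=\int a^4\mu\,dy+\sum_ia_i^4\mu_i$, and take $\omega$ to be the decaying solution of $-4\Delta\omega=\theta+I/M_4^2$. The remainders $\tilde\mu=\mu-I/(M_4^2a^2)$ and $\tilde\mu_i=\mu_i-f_iI/(M_4^2a_i^2)$ satisfy $\int a^4\tilde\mu\,dy+\sum_ia_i^4\tilde\mu_i=0$. They are therefore reproduced by
\be
a^4X=-\tilde\mu_0-\int_0^ya^4\tilde\mu\,dy,\qquad a^2F=\frac13\int_0^ya^2X\,dy,\qquad\varphi=0 .
\ee
The resulting perturbation has
\be
\rho^{(1)}=\mu+\frac{\theta}{a^2},\qquad\rho^{(1)}_i=\mu_i+\frac{f_i\theta}{a_i^2},\qquad E=\int d^3x\,(I+M_4^2\theta),\label{prescribe}
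\ee
where $E$ is read off from the $1/|x|$ tail of $\omega$, in which it is exactly linear. For $x\notin\mathcal K$ only $\omega$ is non-zero. There the exact densities are $\theta/(a^2\Omega^5)$ and $f_i\theta/(a_i^2\Omega^5)$, which are non-negative, and (\ref{falloff}) holds with $q=\Omega^4\delta$.

Now consider the perturbation
\be
F=\frac{w}{a^2}\,\psi(x),\qquad\varphi=-\frac{\phi'}{a^2}\,\psi(x),\qquad\omega=0,\label{radion}
\ee
with $\psi$ of compact support. It has $X=0$, so the densities vanish at first order. As in the Brill-Deser analysis of the second variation~\cite{BD}, what matters is the weighted integral of the second-order densities,
\be
I_2=\int d^3x\,\Big\{\int a^4\rho^{(2)}dy+\sum_ia_i^4\rho_i^{(2)}\Big\}.
\ee
Because the lower orders vanish, $I_2$ is the quadratic part of $\int_\Sigma A\rho+\int_SA\rho_S$. We need only the terms with $x$-derivatives. In the bulk $A^2B=a^2$, and (\ref{rhoexact}) gives $-a^2(3|\partial F|^2+\frac12|\partial\varphi|^2)$. On a brane, up to total derivatives, the three contributions are
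\begin{align}
H:&\qquad-\sigma a^2\left(3\,\partial F\cdot\partial\zeta-3w|\partial\zeta|^2\right),\nonumber\\
-U:&\qquad-\tfrac32\sigma wa^2|\partial\zeta|^2,\\
\tfrac12fR_S-\Delta_Sf-\tfrac12|Dh|^2:&\qquad a^2\left(3f|\partial\Psi|^2+3\,\partial\Psi\cdot\partial(\nabla_hf\cdot\delta h)-\tfrac12|\partial\delta h|^2\right).\nonumber
\end{align}
The part $\partial_j\zeta\partial_l\zeta$ of the induced metric adds only a total derivative to $R_S$ at this order. Using (\ref{bend}), these terms sum to $-3\ell a^2|\partial F|^2/(1+\sigma\hat v)$. For the profile (\ref{radion}) the bulk term is a total $y$-derivative, since $(3w^2+\frac12\phi'^2)/a^2=(3w/2a^2)'$. Altogether
\be
I_2=\int d^3x\left(-\mathcal N|\partial\psi|^2+c_0\psi^2\right),\qquad\mathcal N=\frac32\left[\frac{w_L}{a_L^2(1-\hat v_L)}-\frac{w_0}{1+\hat v_0}\right],\label{N}
\ee
with $c_0$ a constant. For $w=k$ and constant $f_i$, $\mathcal N$ reduces to the radion kinetic coefficient of Ref.~\cite{GM}, whose field is $-2k\psi$.

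If $\hat v_L>1$ then $\mathcal N<0$, and $I_2>0$ for any $\psi$ of sufficiently small support. Add to the vacuum $\varepsilon$ times the perturbation (\ref{radion}), and $\varepsilon^2$ times the perturbation (\ref{prescribe}) with $\mu=-\rho^{(2)}$, $\mu_i=-\rho_i^{(2)}$ and $\mathcal K={\rm supp}\,\psi$. Over $\mathcal K$ the exact densities are $\varepsilon^2\theta/a^2+O(\varepsilon^3)$ and $\varepsilon^2f_i\theta/a_i^2+O(\varepsilon^3)$, which are positive for small $\varepsilon$. Elsewhere they are non-negative, as noted above. The energy is
\be
E=\varepsilon^2\Big(M_4^2\int d^3x\,\theta-I_2\Big),
\ee
which is negative for small $\theta$. Thus \emph{for $\hat v_L>1$ there are exact solutions of the constraints, with $E<0$, that converge to the vacuum with all their derivatives.}

The same holds for $t_i>0$. In that case we first alter the profile of $\varphi$ in thin layers near the branes, recomputing $F$ from $X=0$, so that $\varphi+\phi'\zeta_i=0$ on each brane. The $t_i$ terms then drop out at second order, while $\mathcal N$ changes by an amount that vanishes with the thickness of the layers.

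\subsection{Self-Accelerating Bubbles\label{sec:bubble}}

Some restriction on the extrinsic curvature is needed even for $\hat v_L<1$. Remove a geodesic ball of radius $d$ from the vacuum slice, and let its surface be a brane of either type with $h=h_i$. For small $d$ the wall has $\rho_S=3f/d^2+O(1/d)>0$, while $E$ is still zero. Now add $\varepsilon$ times the perturbation (\ref{prescribe}), with $\mu_i=0$ and with $\mu\le0$ supported inside the removed ball. Choose $\theta$ small enough that $E<0$. The region where $\mu$ is negative is not part of $\Sigma$. For small $\varepsilon$ all remaining densities are therefore non-negative, including that of the wall. One may superpose any number of copies, at a fixed $\varepsilon$ and at sufficiently large separations. The strict inequalities persist by continuity, the densities between the copies remain non-negative, and the energies add. Hence \emph{without the condition $\cC\ge0$ the energy is unbounded below}. This is the counterpart, for a compact warped bulk, of the instability found in Ref.~\cite{GKMP}.

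The same construction shows that the constant in (\ref{C}) is optimal. Take $W=3k$, $U_i=3\sigma_ik$ and $f_i=v_i/2k$, with $0<v_L<1$. With $c=k\coth kd$, the wall has $H=-3c$ and $R_S=6(c^2-k^2)$, so
\be
\rho_S=3f(c+\sigma k)(c-c_*),\qquad\cC=3(c_*-c),\qquad c_*=\sigma k+\frac1f .
\ee
At $c=c_*$ the wall carries no matter and $\cC=0$. This is the turning point of a self-accelerating de Sitter brane, with the bulk on its outside. Its radius obeys $e^{2kd}=1+v_0$ for a UV wall and $e^{2kd}=(1-v_L)^{-1}$ for an IR wall, and it fits between the branes when $2d<L$. If it fits, it is a state of zero energy other than the vacuum, so the strict inequality in our uniqueness statement is necessary. Taking $c$ slightly larger than $c_*$ and perturbing as above, we find data with $E<0$ that violate $\cC\ge0$ by an arbitrarily small amount.

\section{Applications\label{sec:applications}}

We describe three consequences for models in the literature.

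\subsection{The Stabilized Little Warped Space}

The model of Refs.~\cite{DFGK,CGK,GM} has $W=3k-u\Phi^2/2$, with brane potentials
\be
U_i=\sigma_i\left[W(\phi_i)+W_{,\Phi}(\phi_i)(\Phi-\phi_i)\right]+m_i(\Phi-\phi_i)^2 .
\ee
Since $U_i-\sigma_iW=(m_i+\sigma_iu/2)(\Phi-\phi_i)^2$, condition (\ref{potentials}) holds for $m_0\ge-u/2$ and $m_L\ge u/2$. The stiff limit is not required. In terms of the backreaction parameter $l=\phi_0/\sqrt2$ one has $w=k-\frac13ul^2e^{-2uy}$ exactly. For $w_0\ge0$ the vacuum is thus a strict minimum of the energy if
\be
v_L\left(1-\frac{ul^2}{3k}e^{-2uL}\right)<1,
\ee
and is not a local minimum if the inequality is reversed. This agrees with the critical value found in linear theory in Ref.~\cite{YT}.

The region covered by (\ref{main}) does not shrink to the vacuum as $v_0\to\infty$. On the UV brane it suffices that $H+W\ge|K_{jN}|$, whatever the value of $f_0$, while the vacuum has $H=W$. To express this in 4D terms, let $\mathcal E_{\mu\nu}=\Theta_{\mu\nu}-\Theta g_{\mu\nu}+Ug_{\mu\nu}$ be the amount by which (\ref{junction}) departs from the 4D field equations. Then $H=U+\mathcal E_{00}$ and $K_{jN}=-\mathcal E_{0j}$, so the UV condition holds whenever
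\be
|\mathcal E_{00}|+|\mathcal E_{0j}|\le2W .
\ee
For weak backreaction the right side is $24M_*^3k$ in ordinary units. Matter on the UV brane may be arbitrarily compact, provided the bulk correction to the 4D equations stays within this bound.

\subsection{Higgs-Radion Mixing}

For an IR Higgs with non-minimal coupling, $f_L=v_L/2k-\xi h^2$, where $\xi=1/6$ is the conformal value. For $w=k$, Eq.~(\ref{vhat}) gives
\be
1-\hat v_L=1-v_L+6\xi\gamma^2(1-6\xi),\qquad\gamma^2=\tfrac13kh_L^2,
\ee
where $\gamma$ is the usual ratio of the Higgs expectation value to the radion scale. At $v_L=0$ this is the factor $Z^2$ that normalizes the radion after the kinetic mixing is diagonalized~\cite{GRW,CGK}. Within the range $f_L>0$, its sign therefore decides whether the vacuum minimizes the energy in the nonlinear 5D theory, with all Kaluza-Klein modes retained. A non-minimal coupling on the UV brane is subject to no such bound.

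\subsection{Vacuum Decay}

Tunneling conserves energy, so a decay of the vacuum must end on other initial data with $E=0$. Sec.~\ref{sec:positive} shows that such data, if they satisfy the assumptions of Sec.~\ref{sec:setup}, have $\cC\le0$ at some point of a brane. This excludes every bubble of $\Phi$ or $h$, and every spin-compatible bubble of nothing, whose branes keep $\cC>0$. No symmetry of the bubble is assumed. The self-accelerating bubbles of Sec.~\ref{sec:bubble} are not excluded. Whether new branes of this kind can be nucleated is a question for the UV completion~\cite{GKMP}.

\section{Comments on AdS/CFT\label{sec:cft}}

The results have a simple interpretation, though we do not rely on it. The LWS is dual to a cut-off conformal theory coupled to 4D gravity~\cite{APR}, and the UV term is a bare contribution to the Planck mass~\cite{GM}. The tensor $-\mathcal E_{\mu\nu}$ then plays the role of the stress tensor of the strongly coupled sector. It need not obey a pointwise energy condition, so the 4D positive energy theorem does not apply. Eq.~(\ref{main}) says that, in the classical bulk limit, the total energy is positive nonetheless, provided local violations are bounded by the cutoff energy density and the IR condition holds. The IR condition is a property of the strongly coupled sector alone, which explains why the threshold $\hat v_L=1$ is independent of the bare Planck mass.

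\section{Conclusion\label{sec:conc}}

We have extended the stability analysis of the Little Warped Space from linearized fluctuations to the full constraint equations. For any size of the UV Einstein-Hilbert term, any backreaction compatible with a non-negative UV tension, and field-dependent brane Planck masses, data on the normal branch satisfy $E\ge|P|$. The vacuum is a strict minimum of the energy for $\hat v_L<1$ and is not a local minimum for $\hat v_L>1$. The restriction to the normal branch cannot be removed, and its constant cannot be improved in general.

These are classical statements about initial data. We have not shown that $\cC\ge0$ is preserved by the evolution, and positivity of the energy does not by itself prevent the formation of singularities~\cite{CCGLP}. We have also left open whether the vacuum is a local minimum at $\hat v_L=1$. It would be interesting to determine the least energy needed to reach $\cC=0$ from the vacuum.

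\appendix
\section*{Appendix}

\section{Existence of the Spinor\label{app:exist}}

We assume $\cC\ge0$. For smooth $\chi$ of compact support, (\ref{master}) and (\ref{C}) give
\be
\|T\chi\|^2=Q[\chi]\ge\int_\Sigma|\hat\nabla\chi|^2+\frac12\int_S\cC|\chi_-|^2 .\label{coercive}
\ee
Below, $C$ denotes constants independent of $\chi$.

We first bound $\chi$ itself. In the asymptotic frame, with $r=|x|$,
\begin{align}
\hat\nabla_{\partial_y}\chi&=\partial_y\chi+\tfrac12w\Gamma\chi+O(r^{-1-\kappa})\chi,\nonumber\\
\hat\nabla_{\partial_r}\chi&=\partial_r\chi+w\,\gamma(\partial_r)\chi_-+O(r^{-1-\kappa})\chi.\label{asym}
\end{align}
By (\ref{Cvac}), $\cC$ is bounded below by a positive constant on the UV brane at large $r$. Integrating the first equation from $y=0$ gives, for $L^2$ norms over $r>R$,
\be
\|\chi_-\|^2\le C\left(Q[\chi]+\|r^{-1-\kappa}\chi\|^2\right).
\ee
The second equation gives the same bound for $\|\partial_r\chi\|^2$. Hardy's inequality $\|\chi/r\|\le2\|\partial_r\chi\|$ absorbs the error term when $R$ is large. Using the first equation once more to estimate the boundary values, we obtain
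\be
\int_{\Sigma\cap\{r>R\}}\frac{|\chi|^2}{r^2}+\int_{S\cap\{r>R\}}\frac{|\chi|^2}{r^2}\le C\,Q[\chi].\label{hardy}
\ee
Since $\hat\nabla$ is a connection and $\Sigma$ is connected, (\ref{coercive}) and (\ref{hardy}) also bound the $H^1$ norm of $\chi$ on every compact set. Let $\cH$ be the completion of these spinors in the norm $Q^{1/2}$. Its elements are locally $H^1$ and obey (\ref{hardy}). The map $T$ is an isometry from $\cH$ into the $L^2$ space defined by (\ref{T}), so it has closed range and ${\rm ind}\,T\le0$. We must show that the index vanishes.

None of the preceding steps depends on the overall sign of the gamma matrices. Let a bar denote objects built after the replacement $(\gamma_b,\beta)\to(-\gamma_b,-\beta)$. This interchanges the chiralities, and sends $\cA\to-\cA$ and $\cD\to\cD^\dagger$. Then ${\rm ind}\,\bar T\le0$ also. Define $T_1$ by replacing $\cA$ in $T$ with the anti-self-adjoint operator
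\be
\cA_1=\cA-\tfrac16\gamma_j\partial_jf=\tfrac23\sqrt f\,\cD_S\sqrt f+\tfrac12\beta\dot f .
\ee
The difference $T_1-T$ is compact, by (\ref{hardy}), the decay of $\partial f$, and the local compactness of the trace map $H^1\to L^2(S)$. A compact perturbation of a semi-Fredholm operator is semi-Fredholm with the same index (Ref.~\cite{Kato}, Theorem IV.5.26). Hence $T_1$ and $\bar T_1$ have finite-dimensional kernels, and the same indices as $T$ and $\bar T$.

An element of the cokernel of $T_1$ is a square-integrable pair $(\eta,\vartheta)$ with
\be
\int_\Sigma\langle\eta,\cD\chi\rangle+\int_S\langle\vartheta,\chi_--\sigma\cA_1\chi_+\rangle=0
\ee
for all test spinors $\chi$. We use two standard local facts about Dirac-type operators~\cite{BB,BC}. An $L^2$ solution has a boundary value in $H^{-1/2}$, for which Green's formula holds. If one chiral half of that boundary value lies in $H^{m+1/2}$, with $m\ge0$ an integer, then the solution lies in $H^{m+1}$. Green's formula gives
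\be
\cD^\dagger\eta=0,\qquad\vartheta=-\sigma\eta_-,\qquad\eta_++\sigma\cA_1\eta_-=0,
\ee
with the last two conditions replaced by $\eta_+=0$ where $f\equiv0$. These are the equations $\bar T_1\eta=0$. Since $\cA_1$ is elliptic on $S$, $\eta_+\in H^{-1/2}$ implies $\eta_-\in H^{1/2}$, and so $\eta\in H^1$ locally. Iterating, $\eta$ is smooth.

Let $\varrho_n$ be cutoff functions that exhaust $\Sigma$, with $|d\varrho_n|\le C/n$. Then $\bar T_1(\varrho_n\eta)\to0$ in $L^2$, because $\eta\in L^2(\Sigma)$ and $\eta_-\in L^2(S)$. It follows that $\bar T(\varrho_n\eta)$ converges in $L^2$. Thus $\varrho_n\eta$ converges in $\bar\cH$, to an element of $\ker\bar T_1$ that is represented by $\eta$. We conclude that $\dim{\rm coker}\,T_1\le\dim\ker\bar T_1$, and likewise with bars interchanged. Adding the two inequalities,
\be
{\rm ind}\,T+{\rm ind}\,\bar T={\rm ind}\,T_1+{\rm ind}\,\bar T_1\ge0 .
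\ee
Both indices therefore vanish, and $T$ is onto. The solution $\chi\in\cH$ of $T\chi=-T\eps_\infty$ is a limit of compactly supported $\chi_n$, as required in Sec.~\ref{sec:positive}.

\section{Data of Zero Energy\label{app:rigid}}

Suppose that $\cC>0$ and $E=0$, so that $P=0$. By (\ref{energyid}), $Q[\eps_\infty+\chi_n]\to0$ for every $\eps_0$. The limit $\eps=\eps_\infty+\chi$ then satisfies
\be
\hat\nabla\eps=0,\quad\Lambda\eps=0\quad\text{on }\Sigma,\qquad\eps_-=0,\quad\lambda^I=0\quad\text{on }S .
\ee
It is non-zero for $\eps_0\ne0$, since $\chi/r$ is square integrable and $\eps_\infty/r$ is not. We thus have two solutions $\eps^1,\eps^2$, independent at every point. On $S$ they span the space $\Gamma=1$, so $\lambda^I=0$ forces $\dot h=Dh=0$.

Let $(\cdot\,,\cdot)$ be the invariant antisymmetric form on 5D spinors, for which each $\gamma_M$ is symmetric. Define $s=(\eps^1,\eps^2)$ and $Z_M=(\eps^1,\gamma_M\eps^2)$. Write $w=W(\Phi)/3$, and let $\nabla$ be the 5D connection along $\Sigma$. From $\nabla_b\eps=-\frac12w\gamma_b\eps$ one finds
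\be
\partial_bs=-wZ_b,\qquad\nabla_bZ=-ws\,e_b,\qquad\nabla_b\big[(\gamma(Z)-s)\eps\big]=\tfrac12w\gamma_b(\gamma(Z)-s)\eps .
\ee
On each component of $S$, $s$ is a non-zero constant and $Z=-\sigma sN$. Normalize $s=1$ on the UV brane $S_0$ that reaches infinity. These linear equations then show that $s$ and $Z$ are real, and that $\gamma(Z)\eps=s\eps$ everywhere. Where $s\ne0$, the vector $z=Z/s$ has unit length, and the $\eps$ span the $+1$ eigenspace of $\gamma(z)$. Using also $\Lambda\eps=0$,
\be
\partial_bs=-ws\,z_b,\qquad\nabla_bz=-w(e_b-z_bz),\qquad\partial_M\Phi=W_{,\Phi}\,z_M .\label{flow}
\ee
The one-form $z_b$ on $\Sigma$ is therefore closed. It has length at least one, and is normal to $S$.

Follow the vector field $z_b/(z_cz_c)$ from $S_0$, with parameter $t$. By (\ref{flow}), $\Phi=\phi(0)$ on $S_0$, and $s=a(t)$ and $\Phi=\phi(t)$ along each curve. At large $r$, the first of Eqs.~(\ref{asym}) with $\eps_-|_{y=0}=0$ gives $z\to\partial_y$. The curves there reach the IR brane, at a value of $t$ that tends to $L$. This value is locally constant, because $z_b$ is closed and normal to $S$, so it equals $L$. The set of points of $S_0$ whose curves reach that brane at $t=L$ is open, by transversality. It is also closed: such curves have length at most $L$ and stay where $s\ge\min a>0$, and a limiting curve cannot touch $S$ earlier, again by transversality. Hence it is all of $S_0$. The image of $S_0\times[0,L]$ under the flow is open and closed in $\Sigma$, and so equals $\Sigma$.

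Finally, by (\ref{flow}), the spinors $s^{-1/2}\eps^{1,2}$ are parallel for the connection induced on the bundle orthogonal to $z$. That bundle therefore has a parallel orthonormal frame $\hat e_\mu$, which obeys $\nabla_b\hat e_\mu=w\,(\hat e_\mu)_b\,z$. The one-forms $\hat e^\mu/a(t)$ on $\Sigma$ are then closed, and equal $dx^\mu$ locally. The functions $(x^\mu,t)$ map $\Sigma$ isometrically into the vacuum, with the branes at $t=0,L$. The frame $(\hat e_\mu,z)$ has the vacuum connection coefficients, so $K_{bc}$ agrees as well, as do the scalars. On the universal cover of $S_0$, which is complete, the map $x^j$ does not decrease lengths, and is therefore a diffeomorphism onto $\mathbb R^3$. Since $\mathbb R^3$ has one end and the end of $S_0$ is simply connected, the cover is trivial. The data are thus globally those of a slice through the vacuum.

\end{document}
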